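\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\spz}{\operatorname{sp}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\et}{{\rm et}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Local Chow groups]
{Failure of Grothendieck--Lefschetz type theorems\\ for local Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

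\maketitle

By a theorem of Grothendieck, an isolated hypersurface singularity of
dimension $\geq 4$ is factorial \cite[Exp.XI]{sga2}. Behind this is a
Lefschetz theorem for the local Picard group. Let $(x\in X)$ be an isolated
Cohen--Macaulay singularity and $x\in X_0\subset X$ a Cartier divisor whose
singularity is also isolated. Then restriction to $X_0$ is injective on the
\'etale-local Picard groups if $\dim X\geq 4$, and bijective if $\dim X\geq 5$.
Koll\'ar conjectured in \cite{kol13} that injectivity needs much weaker
assumptions, and this is now known
\cite{bdj}, \cite{kol16}, \cite[Tag 0F2B]{stacks}.

The topological Lefschetz theorems work in every cohomological degree, once the
dimension is large enough. It is thus natural to expect similar results for
cycles of any codimension. For projective varieties the question goes back to
Hartshorne \cite{har}, and with rational coefficients it became a conjecture of
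Nori and Paranjape \cite{nori, par}. The local version has been considered in
commutative algebra; see \cite{dao}. It concerns the {\it local Chow groups}
$\CH^p_{\loc}(x\in X)$ of Definition \ref{loc.chow.defn}. In its weakest
integral form it reads as follows.

\begin{prob}\label{main.prob}
Fix $p$. Let $(x\in X)$ be an isolated Cohen--Macaulay singularity over a field
of characteristic 0 and $x\in X_0\subset X$ a Cartier divisor with an isolated
singularity. Do the following hold if $\dim X$ is large enough, depending only
on $p$?
\begin{enumerate}
\item If $X$ is a hypersurface then $\CH^p_{\loc}(x\in X)=0$.
\item The restriction $\CH^p_{\loc}(x\in X)\to \CH^p_{\loc}(x\in X_0)$ is
injective.
\item The same map is surjective.
\end{enumerate}
\end{prob}

Topology suggests that $\dim X\geq 2p+3$ should be enough. Over non-closed
fields this bound is known to be too optimistic. Karpenko proved that $\CH^2$
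of a smooth quadric has torsion exactly when the quadric is an anisotropic
neighbor of a 3-fold Pfister form \cite{kar}. Such quadrics have dimension
$\leq 6$, so they do not answer Problem \ref{main.prob}.

We show that no bound on the dimension is enough.

\begin{thm}\label{main.thm}
Fix an integer $r\geq 2$.
\begin{enumerate}
\item For every $n\geq 5$ there is an $n$-dimensional isolated hypersurface
singularity over the field $\C(a,b,c)$ whose $\CH^2_{\loc}$ contains an element
of order $r$.
\item For every $p\geq 3$ and $n\geq 4p-3$ there is an isolated hypersurface
singularity $(0\in X)\subset \C^{n+1}$ such that $\CH^p_{\loc}(0\in X)$ contains
a direct sum of infinitely many copies of $\Z/r$.
\item The subgroup in {\rm (2)} can be chosen to restrict to zero on a general
linear section of codimension $2p-1$ through the origin. If $p=3$, it can be
chosen to restrict to zero on a general hyperplane section through the origin.
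\item There are isolated Cohen--Macaulay singularities $(x\in X)$ over $\C$, of
arbitrarily large dimension, and Cartier divisors $x\in X_0\subset X$ with an
isolated singularity, such that
$\CH^2_{\loc}(x\in X)\to \CH^2_{\loc}(x\in X_0)$ is not surjective.
\end{enumerate}
\end{thm}

Thus (\ref{main.prob}.1) fails for every $p\geq 2$, and so does
(\ref{main.prob}.3), by restricting from the ambient affine space. Cutting by one
hyperplane at a time, we see that (\ref{main.prob}.2) fails for every $p\geq 3$.
The examples in (\ref{main.thm}.1) are given by explicit equations; see
Example \ref{explicit.exmp}. They have no analog over $\C$, where
$\CH^2_{\loc}$ of an isolated hypersurface singularity of dimension $\geq 5$ is
torsion free (\ref{codim2.rem}.1).

\begin{say}[The method]
All our singularities have a very degenerate projectivized tangent cone $E$.
It is chosen so that a given nontrivial cyclic cover acquires a point over every
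residue field of $E$, or of a suitable divisor on a blow-up of $E$. This gives
torsion classes in the motivic cohomology of $E$ that do not come from the
ambient space.

Theorem \ref{restr.thm} says that, up to a factor depending only on the
dimension, these classes lift from $E$ to the blow-up of the henselization of
$X$. The obstruction lies in $K_{-1}$ of a henselian local ring, which is zero.
For Brauer classes the corresponding obstruction lies in $K_{-2}$, which need
not vanish. This is why there is no conflict with Grothendieck's theorems.
\end{say}

\subsection*{Further comments and problems}{\ }

The forms that define $E$ are variants of the iterated normic forms of Artin and
Lang \cite{lang}. The rational analog of Lemma \ref{rigid.lem}, and integral
results in the lowest degrees, are in \cite[Sec.7]{em} and \cite{bouis}; using
Adams operations to bound differentials is a standard device going back to
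Soul\'e. For surfaces, local--global principles similar to (\ref{restr.thm}.2)
are proved in \cite{hhk}. The cycles that we extend in Section \ref{ext.sec} are
those of Schoen and Totaro \cite{schoen, tot}.

All the cycles we construct are torsion, so the following remains open.

\begin{prob}
Do (\ref{main.prob}.1) and (\ref{main.prob}.2) hold for hypersurface
singularities after tensoring with $\Q$?
\end{prob}

The method gives nothing for a cone over a smooth variety, since then $E$ is
the variety itself. Hence we also leave open the projective version.

\begin{prob}
Fix $p\geq 2$. Is $\CH^p(X)\to \CH^p(H)$ an isomorphism for every smooth ample
divisor $H$ on a smooth projective variety $X$ of large enough dimension?
\end{prob}

\section{Definitions and examples}

We work with separated schemes over a field $k$ of characteristic 0.

\begin{defn}[Local Chow groups]\label{loc.chow.defn}
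Let $X$ be of finite type over $k$ and $x\in X(k)$ a point. Set
$S:=\spec \OO^h_{x,X}$ and $U:=S\setminus\{x\}$. The {\it local Chow groups} are
$$
\CH^p_{\loc}(x\in X):=\CH^p(U).
$$
This is the direct limit of the Chow groups of the punctured \'etale
neighborhoods of $x$. In particular, every torsion class is already a torsion
class on one of these neighborhoods. If the singularity is isolated then $U$ is a
limit of smooth $k$-schemes, so pull-back maps are defined, and for $p=1$ we get
the \'etale-local Picard group of \cite{kol13}.

Over $\C$, the \'etale cohomology of $U$ with finite coefficients is the
cohomology of the link. The link of an $n$-dimensional isolated complete
intersection singularity is $(n-2)$-connected \cite{milnor, hamm}.
\end{defn}

\begin{say}[Motivic cohomology]\label{mot.say}
For $T$ of finite type over $k$, let $H^i(T,\Z(p))$ and $H^i(T,\Z/m(p))$ denote
motivic cohomology, computed in the cdh topology if $T$ is singular
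\cite{fv, mvw}. We extend these groups to fields and to schemes of finite type
over $S$ by taking direct limits. The Bockstein map is denoted by
$$
\delta: H^{i}(T,\Z/m(p))\to H^{i+1}(T,\Z(p)).
$$
Its image is killed by $m$. We use the following properties.
\begin{enumerate}
\item If $T$ is smooth then $H^{2p}(T,\Z(p))=\CH^p(T)$ and
$H^{2p}(T,\Z/m(p))=\CH^p(T)/m$. Also, $H^1(T,\Z/m(1))=H^1_{\et}(T,\mu_m)$, and
$\delta$ sends a $\mu_m$-torsor to its associated line bundle.
\item Let $T'\to T$ be proper and an isomorphism outside a closed subscheme
$Z\subset T$, with preimage $Z'$. There is a long exact sequence
$$
\cdots\to H^i(T)\to H^i(T')\oplus H^i(Z)\to H^i(Z')\to H^{i+1}(T)\to\cdots
$$
The same holds, compatibly, for \'etale cohomology with finite coefficients.
\item $H^i(T,\Z/m(p))=0$ for $i>p+\dim T$.
\item (Norm residue theorem \cite{sv, voe}) If $T$ is smooth then
$\Z/m(p)\cong\tau_{\leq p}R\epsilon_*\mu_m^{\otimes p}$, compatibly with
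products, where $\epsilon$ is the map from the \'etale site to the Zariski site.
\end{enumerate}
\end{say}

\begin{defn}[Unramified cohomology]\label{nr.defn}
Fix $m$, and let $C(p)$ be the cone of the map from motivic cohomology with
coefficients in $\Z/m(p)$ to \'etale cohomology with coefficients in
$\mu_m^{\otimes p}$. It also satisfies (\ref{mot.say}.2). Set
$$
H^i_{\nr}(T):=H^i\bigl(T,C(i-1)\bigr).
$$
For a field $\kappa$ this is the Galois cohomology group
$H^i(\kappa,\mu_m^{\otimes (i-1)})$. Thus $\alpha\in H^i_{\nr}(T)$ has a
{\it value} at every scheme-theoretic point of $T$.

If $T$ is smooth then, by (\ref{mot.say}.4), $H^j(T,C(i-1))=0$ for $j<i$ and
$H^i_{\nr}(T)$ is the usual group
$H^0(T,R^i\epsilon_*\mu_m^{\otimes(i-1)})$. Its elements are determined by their
values at the generic points \cite{bo}. Using resolution, (\ref{mot.say}.2) and
induction on the dimension, we get the same vanishing for every $T$ of finite
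type, and also the following.
\begin{enumerate}
\item An element of $H^i_{\nr}(T)$ is zero iff its value at every point of $T$
is zero.
\end{enumerate}
If $T$ is singular, the generic points are not enough; this is what we exploit in
Section \ref{ext.sec}. By definition there is an exact sequence
$$
\begin{array}{l}
0\to H^i(T,\Z/m(i-1))\to H^i_{\et}(T,\mu_m^{\otimes (i-1)})\to H^i_{\nr}(T)
\\[1ex]
\qquad\qquad\stackrel{\partial}{\longrightarrow} H^{i+1}(T,\Z/m(i-1))\to
H^{i+1}_{\et}(T,\mu_m^{\otimes (i-1)}).
\end{array}
\eqno{(\ref{nr.defn}.2)}
$$
\end{defn}

We need two results about algebraic $K$-theory, which is always understood to be
non-connective.

\begin{thm}\label{K.thm}\cite{gabber}, \cite[Thm.3.7]{drinfeld}
Let $R$ be a henselian local ring with residue field $k$ of characteristic 0.
Then $K_j(R;\Z/m)\to K_j(k;\Z/m)$ is an isomorphism for every $j\geq 0$. \qed
\end{thm}

\begin{thm}\label{ss.thm}\cite{levine, hae, riou}
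For $T$ of finite type over $k$ there is a functorial, convergent spectral
sequence whose initial terms are the groups $H^i(T,\Z/m(p))$. The term with
indices $(i,p)$ contributes to $K_{2p-i}(T;\Z/m)$, and the successive
differentials go from $(i,p)$ to $(i+2j+1,p+j)$ for $j=1,2,\dots$.

If $q$ is prime to $m$ then the Adams operation $\psi^q$ acts on the spectral
sequence, and it is multiplication by $q^p$ on the term $(i,p)$. \qed
\end{thm}

{\it Comments on the references.} For $j\geq 1$, Theorem \ref{K.thm} is Gabber's
rigidity theorem. The group $K_0(R;\Z/m)$ is an extension of the $m$-torsion of
$K_{-1}(R)$ by $K_0(R)/m=\Z/m$, and Drinfeld proves that $K_{-1}(R)=0$.

For smooth $T$ the spectral sequence comes from the slice tower of the spectrum
representing $K$-theory \cite{levine}. It extends to singular $T$ by cdh descent
\cite{hae}. It then converges to homotopy $K$-theory, which agrees with
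$K$-theory with $\Z/m$ coefficients \cite{weibel}; see also \cite[Sec.1]{em}.
After inverting $q$, the operation $\psi^q$ is an endomorphism of the spectrum
\cite{riou}, hence of its slice tower. On the $p$th slice it is a scalar, and
evaluating on the class of a point in $\PP^p$ shows that this scalar is $q^p$.
\medskip

Next we construct divisors on which a given cyclic cover splits pointwise.

\begin{lem}\label{normic.lem}
Let $T$ be an irreducible projective variety over $\C$, $L$ an ample line bundle
and $a\in H^1_{\et}(T,\mu_m)$. For some $d>0$ there is a section
$s\in H^0(T,L^d)$ such that $a$ is trivial over the residue field of every point
of $(s=0)$. If $T$ is smooth and $a\neq 0$ then $s\neq 0$.
\end{lem}

Proof. The class $a$ is given by a line bundle $\eta$ with an isomorphism
$\eta^m\cong \OO_T$. It is trivial at a point $t$ iff $\eta\otimes\kappa(t)$ has
an element whose $m$th power is 1. Set $e:=\dim T$. For $d_0\gg 1$, general
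sections
$$
s_0\in H^0\bigl(T,L^{d_0}\bigr)\qtq{and}
v_i\in H^0\bigl(T,L^{m^{i-1}d_0}\otimes\eta\bigr),\quad 1\leq i\leq e,
$$
have no common zero. Define $s_i:=s_{i-1}^m-v_i^m$ and $s:=s_e$.

Assume that $s(t)=0$. Not every $v_i$ vanishes at $t$, since then $s_0$ would
vanish too. Let $i$ be the largest index such that $v_i(t)\neq 0$. Then $s(t)$ is
a power of $s_i(t)$, so $s_{i-1}(t)^m=v_i(t)^m\neq 0$. Thus $v_i(t)/s_{i-1}(t)$
is the required element. Finally, on a smooth variety a nontrivial torsor is
nontrivial at the generic point, so $s$ does not vanish there. \qed
\medskip

If the cover is a constant field extension, everything can be written down.

\begin{exmp}\label{explicit.exmp}
Let $K$ be a field of characteristic 0, $a\in K^*$ and $m,n\geq 2$. Define forms
$F_i$ of degree $m^i$ by
$$
F_0:=x_0\qtq{and} F_i:=F_{i-1}^m-a\,x_i^{m^i}.
$$
As in Lemma \ref{normic.lem}, $a$ is an $m$th power in the residue field of every
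point of $(F_n=0)\subset\PP^n_K$. This is the projectivized tangent cone of
$$
X:=\bigl(F_n+x_0^{m^n+1}+\cdots+x_n^{m^n+1}=0\bigr)\subset \A^{n+1}_K.
\eqno{(\ref{explicit.exmp}.1)}
$$
The origin is an isolated singular point of $X$. Indeed,
$\lambda F_n+\sum x_i^{m^n+1}$ has an isolated critical point at the origin for
$\lambda=0$, hence for general $\lambda$. Rescaling the coordinates shows that
all $\lambda\neq 0$ give isomorphic hypersurfaces.
\end{exmp}

\section{The main technical theorem}

The following is a proper base change theorem for cycles, valid for modifications
of a point. There is no assumption on the singularities of $X$, $X'$ or $E$.

\begin{thm}\label{restr.thm}
For every $n$ there is a positive integer $N=N(n)$, all of whose prime factors
are $<n$, with the following property.

Let $X$ be a $k$-scheme of finite type and of dimension $\leq n$, and $x\in X(k)$.
Let $\pi:X'\to X$ be proper and an isomorphism over $X\setminus\{x\}$. Set
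$E:=\pi^{-1}(x)$, $S:=\spec\OO^h_{x,X}$ and $S':=X'\times_XS$. Then the following
hold for every $m$.
\begin{enumerate}
\item The kernel of $H^i(S',\Z/m(p))\to H^i(E,\Z/m(p))$ is killed by $N$ for
$i\leq 2p$, and its cokernel is killed by $N$ for $i<2p$.
\item The kernel of $H^i_{\nr}(S')\to H^i_{\nr}(E)$ is killed by $N$ for
$i\geq 3$, and its cokernel is killed by $N$ for $i\geq 4$.
\end{enumerate}
\end{thm}

Proof. The point $x$ is a retract of $S$. Thus, for each of our cohomology
theories, $H^i(S)=H^i(x)\oplus\tilde H^i(S)$, where $\tilde H^i(S)$ is the kernel
of the restriction to $x$. After canceling $H^i(x)$, the sequence
(\ref{mot.say}.2) becomes
$$
\tilde H^i(S)\to H^i(S')\to H^i(E)\to \tilde H^{i+1}(S).
\eqno{(\ref{restr.thm}.3)}
$$
We prove in Lemma \ref{rigid.lem} that $\tilde H^i(S,\Z/m(p))$ is killed by $N$
for $i\leq 2p$. This gives (1).

Since $S$ is henselian, its reduced \'etale cohomology is zero. Therefore
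$$
\tilde H^j\bigl(S,C(i-1)\bigr)\cong \tilde H^{j+1}\bigl(S,\Z/m(i-1)\bigr),
$$
and this group is killed by $N$ if $j+1\leq 2i-2$. The inequality holds for
$j=i$ if $i\geq 3$, and for $j=i+1$ if $i\geq 4$. Now (2) follows from
(\ref{restr.thm}.3) applied to $C(i-1)$. \qed

\begin{lem}\label{rigid.lem}
There is an $N=N(n)$, with all prime factors $<n$, that kills
$\tilde H^i(S,\Z/m(p))$ for every $S$ and $m$ as in Theorem \ref{restr.thm} and
every $i\leq 2p$.
\end{lem}

Proof. For each prime $\ell$ choose an integer $q_\ell>1$ that is a primitive
root modulo $\ell$. Let $c_\ell$ be the largest power of $\ell$ that divides
$\prod_{j=1}^{n-3}(q_\ell^j-1)$. If $\ell-1>n-3$ then $c_\ell=1$. We show that
$N:=\prod_\ell c_\ell^2$ works.

We may assume that $m$ is a power of a prime $\ell$; write $q:=q_\ell$. Take the
direct limit of the spectral sequences of Theorem \ref{ss.thm} over the \'etale
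neighborhoods of $x$, and split off the spectral sequence of the point $x$. What
remains has initial terms $\tilde H^i(S,\Z/m(p))$. By (\ref{mot.say}.3) these are
zero for $i>p+n$. For $i\leq p+1$ they inject into reduced \'etale cohomology
(\ref{nr.defn}), so they are again zero. Thus all nonzero terms lie in the strip
$$
2\leq i-p\leq n.
\eqno{(\ref{rigid.lem}.1)}
$$
The $j$th differential increases $i-p$ by $j+1$, so it is zero unless
$j\leq n-3$. It commutes with $\psi^q$, hence it is killed by $q^{p+j}-q^p$, and
so by $q^j-1$.

It follows that, for any $y\in\tilde H^i(S,\Z/m(p))$, all differentials vanish on
$c_\ell y$. If $i\leq 2p$ then the reduced part of $K_{2p-i}(S;\Z/m)$ is zero by
Theorem \ref{K.thm}. Hence $c_\ell y$ lies in the subgroup of those elements that
eventually become boundaries. This subgroup has a filtration whose quotients are
the images of the first $n-3$ differentials, so it is killed by $c_\ell$. Thus
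$c_\ell^2y=0$. \qed

\section{Cycles of codimension 2}

We prove a more precise form of (\ref{main.thm}.1). If a field contains $\mu_m$,
we fix a primitive $m$th root of unity and view the symbol $(a,b,c)_m$ as an
element of $H^3$ with coefficients in $\mu_m^{\otimes 2}$.

\begin{thm}\label{symbol.thm}
Fix $n,r\geq 2$ and set $m:=rN$, where $N=N(n)$. Let $K$ be a field of
characteristic 0 containing $\mu_m$, $a\in K^*$ and $X$ the hypersurface
{\rm (\ref{explicit.exmp}.1)}.
\begin{enumerate}
\item For every $b,c\in K^*$ the symbol $(a,b,c)_r$ vanishes over the fraction
field of $\OO^h_{0,X}$.
\item If $n\geq 5$ and $K=\C(a,b,c)$, where $a,b,c$ are independent variables,
then $\CH^2_{\loc}(0\in X)$ contains an element of order $r$.
\end{enumerate}
\end{thm}

Proof. Set $\alpha:=(a,b,c)_m$ and let $X'\to X$ be the blow-up of the origin.
Since $a$ is an $m$th power in every residue field of $E=(F_n=0)$, the image of
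$\alpha$ in $H^3_{\nr}(E)$ is zero by (\ref{nr.defn}.1). By (\ref{restr.thm}.2)
the image of $N\alpha$ is zero in $H^3_{\nr}(S')$, hence also in $H^3_{\nr}(U)$.

In particular $N\alpha$ vanishes over the fraction field $L$ of $\OO^h_{0,X}$.
It is the image of $(a,b,c)_r$ under $H^3(L,\Z/r)\to H^3(L,\Z/m)$. This map is
injective, since $H^2(L,\Z/m)\to H^2(L,\Z/N)$ is surjective by \cite{ms}. This
proves (1).

By (\ref{nr.defn}.2) there is a class $\beta\in H^3(U,\Z/m(2))$ whose image in
\'etale cohomology is $N\alpha$. Set
$$
z:=\delta\beta\in H^4(U,\Z(2))=\CH^2_{\loc}(0\in X).
$$
Then $mz=0$. To prove (2) it is enough to show that $jz=0$ implies $r\mid j$.

If $jz=0$ then $j\beta$ is the reduction modulo $m$ of some
$\beta'\in H^3(U,\Z(2))$. Choose a finitely generated field $k_0\subset\C$
containing $\mu_m$, set $K_0:=k_0(a,b,c)$, and let $U_0$ be the punctured
henselization of (\ref{explicit.exmp}.1) over $K_0$. If $k_0$ is large enough then
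$\beta'$ is defined on $U_0$, and its \'etale class modulo $m$ equals $jN\alpha$
there.

Over the algebraic closure of $K_0$, the \'etale cohomology of $U_0$ with torsion
coefficients vanishes in degrees $1,2,3$, since $n\geq 5$ (\ref{loc.chow.defn}).
This gives the isomorphism in the sequence
$$
H^3(U_0,\Z(2))\otimes\Q/\Z\to H^3_{\et}(U_0,\Q/\Z(2))\cong H^3(K_0,\Q/\Z(2))
\to H^0(k_0,\Q/\Z(-1)),
$$
whose last map is the iterated residue along $c=0$, $b=0$ and $a=0$. The first
group is divisible. The last group is finite, since $k_0$ contains only finitely
many roots of unity. So the composite is zero.

On the other hand, $\beta'\otimes\frac1m$ maps to $jN$ times the residue of
$\alpha$, and the residue of $\alpha$ has order $m$. Thus $m\mid jN$, that is,
$r\mid j$. \qed

\begin{rem}\label{codim2.rem}
(1) The $m$-torsion of $\CH^2(U)$ is a quotient of $H^3(U,\Z/m(2))$, which injects
into $H^3_{\et}(U,\mu_m^{\otimes 2})$. For an isolated hypersurface singularity of
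dimension $\geq 5$ over $\C$ the latter is zero, so $\CH^2_{\loc}$ is torsion
free.

(2) For $r=2$, part (1) of the theorem says that the octonion algebra $(a,b,c)$
splits over the fraction field of $\OO^h_{0,X}$, although $X$ has a $K$-point and
is regular in codimension $n-1$.

(3) By contrast, if $n\geq 4$ then the strict henselizations of $X$ near the
origin are factorial. Hence the Brauer group of $\OO^h_{0,X}$ injects into that of
its fraction field, and a nonzero symbol $(a,b)$ does not split. Taking $m$ to be
a large prime, we see that the first assertion of (\ref{restr.thm}.2) is false for
$i=2$.
\end{rem}

\section{Extending cycles from a subvariety}\label{ext.sec}

In this section we work over $\C$ and prove (\ref{main.thm}.2--3). We start with
torsion cycles on a fixed projective variety $W$, and extend them to isolated
hypersurface singularities of any large dimension that contain the cone over $W$.

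\begin{lem}\label{embed.lem}
Let $W\subset\PP^n$ be a smooth, irreducible, closed subvariety such that
$n>2\dim W$, and let $0\neq a\in H^1_{\et}(W,\mu_m)$. There is a hypersurface
$0\in X\subset\A^{n+1}$, with projectivized tangent cone $E\subset \PP^n$ at the
origin, such that
\begin{enumerate}
\item $X\setminus\{0\}$ is smooth and $X$ contains the affine cone $\hat W$ over
$W$, and
\item there is a proper morphism $E'\to E$, an isomorphism over $E\setminus W$,
such that $a$ is trivial at every point of the preimage $D\subset E'$ of $W$.
\end{enumerate}
\end{lem}

Proof. Let $P\to\PP^n$ be the blow-up of $W$, with exceptional divisor $T$. Choose
$j$ such that $L:=\OO_P(j)(-T)$ is ample. Since $T\to W$ is a projective space
bundle, the pull-back of $a$ to $T$ is nonzero. Let $0\neq s\in H^0(T,L^d)$ be as
in Lemma \ref{normic.lem}. After replacing $s$ by a power, we may assume that
$d\geq 2$ and that $s$ extends to $s'\in H^0(P,L^d)$. This corresponds to a form
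$F\neq 0$ on $\PP^n$ that vanishes to order $\geq 2$ along $W$. Then $E:=(F=0)$
and $E':=(s'=0)$ satisfy (2), with $D=(s=0)$.

Choose $e>\deg F$ such that $I_W(e)$ is generated by global sections. Let
$G\in H^0(\PP^n,I_W(e))$ be general and set $X:=(F+G=0)$. It contains $\hat W$,
and its projectivized tangent cone is $E$.

The pairs $(y,G)$ such that $y\notin\hat W$ and $F(y)+G(y)=0$ form an affine space
bundle over $\A^{n+1}\setminus\hat W$. By generic smoothness, $X\setminus\hat W$
is smooth. Along $\hat W$ we have $dF=0$, and $dG$ is a general member of a space
of sections that generates $(I_W/I_W^2)(e)$. This bundle has rank
$n-\dim W>\dim W$, so $dG$ is nowhere zero on $\hat W\setminus\{0\}$. \qed

\begin{say}[Specialization]\label{sp.say}
Let $X$ be as in Lemma \ref{embed.lem} and $X'\to X$ the blow-up of the origin.
We use the notation of Theorem \ref{restr.thm} and write $h$ for the hyperplane
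class of $W$. The birational transform of $\hat W$ on $X'$ is the total space of
$\OO_W(-1)$. Its base change $V\subset S'$ is regular, and it contains $W$ as a
divisor with normal bundle $\OO_W(-1)$. Restrict a class from $U$ to
$V\setminus W$, extend it to $V$, and then restrict it to $W$. By the localization
sequence this gives a well defined homomorphism
$$
\spz:\CH^p_{\loc}(0\in X)\to \CH^p(W)/h\cdot\CH^{p-1}(W).
$$
If $z'\in H^{2p}(S',\Z(p))$ then $\spz(z'|_U)$ is the class of $z'|_W$.
\end{say}

\begin{prop}\label{ext.prop}
With the above notation, set $N:=N(n)$ and $\eta:=\delta a\in\CH^1(W)$. Let
$u\in\CH^2(W)$ be a cycle whose class in $H^4(W,\Z/m)$ is zero, and let
$w\in\CH^{p-3}(W)$. There is a $z\in\CH^p_{\loc}(0\in X)$ such that
\begin{enumerate}
\item $mz=0$ and $\spz(z)=N\cdot u\cdot w\cdot\eta$.
\end{enumerate}
Moreover, $z$ can be chosen such that $Nz$ restricts to zero on
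$X_0:=X\cap\hat\Lambda$ whenever $\Lambda\subset\PP^n$ is a linear subspace,
$X_0\setminus\{0\}$ is smooth, and
\begin{enumerate}\setcounter{enumi}{1}
\item either $\Lambda\cap W=\emptyset$,
\item or $p=3$, $w=1$ and $\dim(\Lambda\cap W)\leq 3$.
\end{enumerate}
\end{prop}

Proof. By (\ref{nr.defn}.2), the class of $u$ in $H^4(W,\Z/m(2))$ is
$\partial\gamma$ for some $\gamma\in H^3_{\nr}(W)$. Cup product with $a$ is
compatible with the truncations in (\ref{mot.say}.4). So, for a suitable sign,
$\alpha:=\pm\gamma\cup a\in H^4_{\nr}(W)$ satisfies
$$
\partial\alpha=u\cdot a\in H^5(W,\Z/m(3)).
$$
Since $a$ is trivial at every point of $D$, the pull-back of $\alpha$ to $D$ is
zero by (\ref{nr.defn}.1). Hence the pull-back of $u\cdot w\cdot a$ to $D$ is
also zero. By (\ref{mot.say}.2) there is a class
$$
\beta_E\in H^{2p-1}(E,\Z/m(p))\qtq{such that}
\beta_E|_W=u\cdot w\cdot a\qtq{and}\beta_E|_{E'}=0.
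$$
By (\ref{restr.thm}.1), $N\beta_E$ lifts to some
$\beta\in H^{2p-1}(S',\Z/m(p))$. Set $z:=(\delta\beta)|_U$. Since $u$ and $w$ are
integral classes, $\delta(u\cdot w\cdot a)=u\cdot w\cdot\eta$. This proves (1).

The blow-up of $X_0$ at the origin is a closed subscheme of $X'$. Let
$S'_0\subset S'$ be its base change and $E_0\subset E\cap\Lambda$ its exceptional
fiber. If $\Lambda\cap W=\emptyset$ then $E_0\to E$ factors through $E'$, so
$\beta|_{E_0}=0$. By (\ref{restr.thm}.1) applied to $X_0$, the class $N\beta$
vanishes on $S'_0$. This settles case (2).

If $p=3$ and $w=1$, we choose $\beta$ with more care. By (\ref{mot.say}.2) there
is an $\alpha_E\in H^4_{\nr}(E)$ that restricts to $\alpha$ on $W$ and to 0 on
$E'$. By (\ref{restr.thm}.2), $N\alpha_E$ lifts to $\alpha'\in H^4_{\nr}(S')$. We
take $\beta_E:=\partial\alpha_E$ and $\beta:=\partial\alpha'$.

The value of $\alpha_E$ is zero at every point of $E\setminus W$. In case (3), the
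residue field of any point of $\Lambda\cap W$ has transcendence degree $\leq 3$
over $\C$, so its $H^4$ vanishes. Thus $\alpha'|_{E_0}=0$ by (\ref{nr.defn}.1). By
(\ref{restr.thm}.2) the class $N\alpha'$ vanishes on $S'_0$, and so does
$N\beta$. \qed
\medskip

It remains to find varieties $W$ on which many of the products
$u\cdot w\cdot\eta$ are nonzero modulo $h$.

\begin{defn}\label{large.defn}
An abelian group $M$ of finite exponent is {\it $m$-large} if it contains a direct
sum of infinitely many copies of $\Z/m$. Such an $M$ is a direct sum of cyclic
groups. So it is $m$-large iff $\ell^{\nu-1}M_\ell$ is infinite for every prime
power $\ell^\nu>1$ dividing $m$, where $M_\ell$ is the $\ell$-primary part.
Therefore the property is inherited by subgroups of finite index, by quotients by
finite subgroups, and by any group of finite exponent that surjects onto $M$.
\end{defn}

The next lemma is a variant of Schoen's theorem on exterior products
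\cite{schoen}. We need to work modulo $h$, so we give the degeneration argument;
compare \cite{schreieder}.

\begin{lem}\label{nonzero.lem}
For every $p\geq 3$ and $m\geq 2$ there are a smooth projective variety $W$ of
dimension $2p-2$, a very ample class $h$, a nonzero $a\in H^1_{\et}(W,\mu_m)$ and
a $w\in\CH^{p-3}(W)$ such that the products $u\cdot w\cdot\eta$ of
Proposition \ref{ext.prop} form an $m$-large subgroup of
$\CH^p(W)/h\cdot\CH^{p-1}(W)$.
\end{lem}

Proof. Let $J$ be a very general principally polarized Abelian 3-fold. By
\cite{tot}, $\CH^2(J)/\ell$ is infinite for every prime $\ell$. From now on we
view $J$ over a countable, algebraically closed field $k\subset\C$, large enough
that this still holds over $k$. The $\ell$-torsion of $\CH^2(J)$ is finite
\cite{ms}, so the quotient $M$ of $\CH^2(J)$ by its torsion subgroup also has
infinite $M/\ell$. Thus
$$
\CH^2(J)\otimes\tfrac1m\subset \CH^2(J)\otimes\Q/\Z,
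$$
which is isomorphic to $M/m$, is $m$-large. The cycles with zero class in
$H^4(J,\Z/m)$ form a subgroup $\Gamma\subset\CH^2(J)$ of finite index, hence
$\Gamma\otimes\frac1m$ is also $m$-large.

Set $s:=p-3$ and $B:=J\times\PP^s\times\PP^s$. Let $h_J$ be very ample on $J$, let
$\xi,\xi'$ be the hyperplane classes of the other factors, and set
$h_B:=h_J+\xi+\xi'$. Eliminating $\xi'$ shows that
$$
\CH^{p-1}(B)/h_B\cdot\CH^{p-2}(B)\cong
\CH^{s+2}(J\times\PP^s)/(h_J+\xi)^{s+1}\cdot\CH^1(J\times\PP^s).
$$
Let $Q$ be the tensor product of this group with $\Q/\Z$. Note that
$\CH^2(J)\cdot\xi^s\cong\CH^2(J)$ is a direct summand of
$\CH^{s+2}(J\times\PP^s)$, and that $\CH^1(J\times\PP^s)\otimes\Q/\Z$ is a finite
sum of copies of $\Q/\Z$. So the kernel of multiplication by $\xi^s$, from
$\CH^2(J)\otimes\Q/\Z$ to $Q$, has finite $m$-torsion. We conclude that
$$
\Gamma\cdot\xi^s\otimes\tfrac1m\subset Q\qtq{is $m$-large.}
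\eqno{(\ref{nonzero.lem}.1)}
$$

The field of Puiseux series $\bigcup_\nu k((t^{1/\nu}))$ is algebraically closed
and has the cardinality of the continuum. We identify it with $\C$ over $k$. Let
$A$ be the Tate elliptic curve with period $t$, $O$ its origin and $P$ the point
$t^{1/m}$, which has order $m$. Choose $a\in H^1_{\et}(A_\C,\mu_m)$ such that
$\eta=\delta a=[P]-[O]$. Set
$$
W:=B_\C\times A_\C,\qquad h:=h_B+3[O]\qtq{and} w:=\xi^s.
$$

{\it Claim} \ref{nonzero.lem}.2. Let $v\in\CH^{p-1}(B)$. If $v\cdot\eta=h\cdot y$
for some $y\in\CH^{p-1}(W)$, then $v\otimes\frac1m=0$ in $Q$.
\medskip

The Claim says that the image of $\Gamma\cdot w\cdot\eta$ in
$\CH^p(W)/h\cdot\CH^{p-1}(W)$, which is killed by $m$, surjects onto the group
(\ref{nonzero.lem}.1). So it implies the lemma.

To prove the Claim, choose $\nu\geq 3$, divisible by $m$, such that $y$ and the
relation $v\cdot\eta=h\cdot y$ are defined over $K:=k((t^{1/\nu}))$. Let
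$\mathcal A$ be the minimal regular model of $A_K$. Its closed fiber is a cycle of
smooth rational curves $C_i$, indexed by $i\in\Z/\nu$. The section $O$ meets only
$C_0$, and the section $P$ meets only $C_{\nu/m}$.

Given $c\in\CH^j(B\times A_K)$, extend it to a class $\bar c$ on
$B\times\mathcal A$. Intersect $\bar c$ with the Cartier divisor $B\times C_i$ and
push the result forward to $B$, obtaining $c_i\in\CH^{j-1}(B)$. Set
$$
\lambda(c):=\textstyle{\sum_i}\ c_i\otimes\frac{i}{\nu}\ \in\
\CH^{j-1}(B)\otimes\Q/\Z.
$$
We check that this does not depend on $\bar c$. Two extensions differ by a sum of
classes of the form $b\times[\mbox{point of }C_l]$ and $b\times[C_l]$, where $b$
is a cycle on $B$. Those of the first kind contribute 0 to every $c_i$. Those of
the second kind change $\lambda(c)$ by
$$
b\otimes\textstyle{\sum_i}(C_i\cdot C_l)\frac{i}{\nu}
=b\otimes\frac{(l-1)-2l+(l+1)}{\nu}=0.
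$$
Next, $\lambda(h_B\cdot y)=h_B\cdot\lambda(y)$ by the projection formula, and
$\lambda([O]\cdot y)=0$ since $C_0$ appears with coefficient 0. Therefore
$$
v\otimes\tfrac1m=\lambda(v\cdot\eta)=\lambda(h\cdot y)=h_B\cdot\lambda(y),
$$
which is zero in $Q$. \qed

\begin{say}[Proof of Theorem \ref{main.thm}.2--3]
Set $N:=N(n)$ and $m:=rN^2$. Take $W,h,a,w$ as in Lemma \ref{nonzero.lem}. Since
$n\geq 4p-3=2\dim W+1$, we can embed $W$ into $\PP^n$ with hyperplane class $h$.
Let $X$ be given by Lemma \ref{embed.lem}.

Let $M\subset\CH^p_{\loc}(0\in X)$ be the subgroup generated by the classes $Nz$
of Proposition \ref{ext.prop}, as $u$ varies. It is killed by $m$, and $\spz(M)$
is $N^2$ times an $m$-large group. So $\spz(M)$ is $r$-large, and hence $M$ is
$r$-large. This proves (\ref{main.thm}.2).

For a general linear subspace $\Lambda$, the section $X\cap\hat\Lambda$ is smooth
outside the origin. If $\Lambda$ has codimension $2p-1$ then it is disjoint from
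$W$, so $M$ restricts to zero by (\ref{ext.prop}.2). If $p=3$ then $w=1$ and
$\dim W=4$, so (\ref{ext.prop}.3) applies to a general hyperplane. This proves
(\ref{main.thm}.3). \qed
\end{say}

\section{A topological obstruction}

For (\ref{main.thm}.4) we replace the Galois cohomology of $\C(a,b,c)$ by the
cohomology of a finite group. In very large dimensions, the obstruction of Atiyah
and Hirzebruch then prevents our cycle from extending.

\begin{say}[Set-up]\label{top.say}
Let $\ell$ be an odd prime and $\Pi:=(\Z/\ell)^3$. Let $a,b,c$ be a basis of
$H^1(\Pi,\Z/\ell)$, write $Q_0$ for the mod $\ell$ Bockstein operation and $P^1$
for the first Steenrod power. By \cite{ah}, $Q_0P^1$ kills the class of every
algebraic cycle on a smooth complex variety. On the other hand, if
$\bar a,\bar b,\bar c$ denote the Bocksteins of $a,b,c$, then
$$
Q_0P^1Q_0(abc)=\bar a^\ell(\bar bc-b\bar c)-\bar b^\ell(\bar ac-a\bar c)
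+\bar c^\ell(\bar ab-a\bar b)\neq 0
\eqno{(\ref{top.say}.1)}
$$
in $H^{2\ell+3}(\Pi,\Z/\ell)$.

Following Godeaux and Serre \cite{serre}, take a sum of many copies of the regular
representation of $\Pi$, and cut it successively by general invariant forms of a
suitable degree. We get a chain of cones $Y_2\subset\cdots\subset Y_{2\ell+6}$,
where $\dim Y_j=j$, over smooth complete intersections on which $\Pi$ acts freely.
The quotients $X_j:=Y_j/\Pi$ are isolated Cohen--Macaulay singularities, and
$X_j$ is a Cartier divisor in $X_{j+1}$. The link of $Y_j$ is $(j-2)$-connected,
so
$$
H^i(\Pi,\Z/\ell)\cong H^i\bigl(\mbox{link of }X_j,\Z/\ell\bigr)
\qtq{for} i\leq j-2.
\eqno{(\ref{top.say}.2)}
$$
The same holds with $X_j$ replaced by any Cartier divisor in $X_{j+1}$ that passes
through the vertex and has an isolated singularity there.
\end{say}

\begin{say}[Proof of Theorem \ref{main.thm}.4]\label{top.proof}
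Fix $n\geq 6$ and a prime $\ell\geq n$. We use the above chain, with $m=\ell$ and
$\mu_\ell\cong\Z/\ell$. We can write
$$
X_{n+1}=\spec\textstyle{\bigoplus_{d\geq 0}}H^0(Z,L^d),
$$
where $Z$ is the smooth projective variety $\PP(Y_{n+1})/\Pi$ and $L$ is the
descent of $\OO(1)$. The total space of $L^{-1}$ is a resolution of $X_{n+1}$ with
exceptional fiber $Z$, and $a,b,c$ give cohomology classes on it.

Apply Lemma \ref{normic.lem} to $(Z,L,a)$ to get $0\neq F\in H^0(Z,L^d)$. Let
$G\in H^0(Z,L^e)$ be general, where $e\gg d$, and set
$$
X^*:=(F+G=0)\subset X_{n+1}.
$$
As in Lemma \ref{embed.lem}, $X^*$ is smooth outside the vertex $x$. Its birational
transform meets $Z$ in $E=(F=0)$, and $abc$ has value zero at every point of $E$.
Since $\ell$ does not divide $N(n)$, (\ref{restr.thm}.2) shows that $abc$ maps to
zero in $H^3_{\nr}(U)$, where $U$ is the punctured henselization of $X^*$. By
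(\ref{nr.defn}.2) it comes from some $\beta\in H^3(U,\Z/\ell(2))$. Then
$$
z:=\delta\beta\in\CH^2_{\loc}(x\in X^*)
$$
is a cycle whose class modulo $\ell$ is $Q_0(abc)$.

Assume that every restriction map in the chain
$$
\CH^2_{\loc}(x\in X_{2\ell+5})\to\cdots\to\CH^2_{\loc}(x\in X_{n+1})
\to\CH^2_{\loc}(x\in X^*)
$$
is surjective. Then $z$ lifts to a cycle on a punctured \'etale neighborhood of
$x\in X_{2\ell+5}$. By (\ref{top.say}.2) with $i=4$, its class on the link is
$Q_0(abc)$. By (\ref{top.say}.1) and (\ref{top.say}.2) with $i=2\ell+3$, this
class is not killed by $Q_0P^1$, a contradiction. So one of the maps is not
surjective, and its source is a singularity of dimension $>n$. \qed
\end{say}

\begin{rem}
The factor $N$ cannot be removed from Theorem \ref{restr.thm}. Fix an odd prime
$\ell$ and construct $X^*$ as in (\ref{top.proof}), but with $n=2\ell+5$. Then
$Q_0(abc)$ is not the class of a cycle on $U$. So $abc$ gives a nonzero element in
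the kernel of $H^3_{\nr}(S')\to H^3_{\nr}(E)$, and $\ell$ must divide $N(n)$.
\end{rem}

\end{document}
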